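\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}

\title{Nonlinear analysis of time series after SSA and PCA:
embedding theorems for filters computed from the data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dimensions and Lyapunov exponents of vibration data are often computed
after filtering by singular spectrum analysis (SSA) and principal
component analysis (PCA). The known embedding theorems require a filter
fixed in advance, whereas the SSA filter depends on the signal. We prove
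embedding theorems for such filters, for finite and infinite records.
In the absence of short periodic orbits, and for almost every observable,
$m$ delays of the filtered series have correlation dimension
$\min\{m,D_2\}$, where $D_2$ belongs to the complete system, however few
components are kept. We also determine the effect of periodic orbits.
For an attractor of box dimension $d$ with finitely many short periodic
orbits, the leading $S>2d$ components of an infinite record with window
$L$ are one-to-one for almost every observable if and only if $S>L/2$ or
at most one point has period one or two. The results change the
interpretation of the low dimensions reported for friction brakes.
\end{abstract}

\section{Introduction}
Phase space reconstruction is a basic tool of nonlinear time series
analysis. Since the work of Broomhead and King \cite{bk} and of Vautard
and Ghil \cite{vg,vyg} it has often been combined with projection on a
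few principal components, see the review \cite{tan}. Numerical warnings
about this combination appeared early \cite{mees,palus}.

Friction brakes are one field of application. Signs of chaos have been
reported in squeal \cite{oberst} and in steady sliding \cite{wernitz},
and brake data were later studied by systematic recurrence analysis
\cite{stender}. Vitanov, Hoffmann and Wernitz \cite{vhw} projected three
acceleration records on 6 or 12 principal components, embedded the
filtered series, and found correlation dimensions between 3 and 6. They
attributed these values to a slow structural subsystem, separated by the
projection from the fast processes in the friction interface. This
raises a mathematical question: which system is reconstructed after the
projection?

For unfiltered series the answer is given by Takens' theorem
\cite{takens}, its fractal version \cite{syc}, and its probabilistic
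versions \cite{bgs,spiewak}. Broomhead, Huke and Muldoon \cite{bhm} and
Sauer, Yorke and Casdagli \cite{syc} treated finite linear filters, and
Sauer and Yorke \cite{sy} showed that such filters preserve the
correlation dimension. These are the results closest to ours. In them
the filter does not depend on the observable, and each filter has its
own exceptional set of observables. They do not exclude that an
observable is exceptional for the filter computed from it. Nor do they
say whether the SSA eigenvectors satisfy the rank conditions needed at
periodic orbits. To our knowledge neither point has been settled.

The present study settles both. Theorem~\ref{t1} shows that the filter
may be any Borel function of the covariance matrix, or of a whole finite
record, with no increase in the required number of coordinates.
Theorems~\ref{t2} and~\ref{t3} identify the only obstruction to
injectivity at periodic orbits, which is the parity of the retained
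eigenvectors, and show exactly when it occurs. The study is theoretical
and uses no new measurements.

\section{Measurements and their model}
Let $M$ be a compact connected smooth Riemannian manifold of dimension
$n$. It contains all state variables, slow and fast, and $n$ may be
arbitrarily large. One sampling step is a $C^2$ diffeomorphism $T$ of
$M$. The motion takes place on a compact set $A=T(A)$ of upper
box-counting dimension $d$. Its statistics are given by an ergodic
invariant probability measure $\mu$ on $A$ without atoms. The periodic
points then have $\mu$-measure zero. Period always means least period.

The sensor is an observable $h\in\cH=C^2(M,\R)$. Fix a window length
$L\ge2$. We consider two kinds of data $\Theta(h)\in\R^r$.
\begin{itemize}
\item \emph{Finite record.} A non-periodic point $x_0\in A$ and an
integer $N\ge L$ are fixed, and
\[
\Theta(h)=(u_0,\dots,u_{N+L-2}),\qquad u_i=h(T^ix_0).
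\]
The trajectory matrix is $X=(u_{i+j})_{0\le i<N,\,0\le j<L}$, and the
covariance matrix is $K_N=X^\top X/N$, as in \cite{bk,vhw}.
\item \emph{Infinite record.} Here
\[
\Theta(h)=(c_0,\dots,c_{L-1}),\qquad c_j=\int h\cdot(h\circ T^j)\,d\mu,
\]
and the covariance matrix is the Toeplitz matrix
$K_\infty=(c_{|i-j|})$. It is the limit of $K_N$ when the orbit of $x_0$
is equidistributed with respect to $\mu$.
\end{itemize}

\section{Methods for projection and reconstruction}
Let $k_1,\dots,k_L$ be orthonormal eigenvectors of the covariance
matrix, ordered by decreasing eigenvalue. Signs and ties are fixed by
any Borel rule. We retain $S$ of them, $1\le S\le L$, and put
$\Pi=\sum_{l\le S}k_lk_l^\top$. Write
\[
F_h^w(x)=\big(h(x),h(Tx),\dots,h(T^{w-1}x)\big)^\top .
\]
Two reconstructions are in use. The first takes the principal components
as coordinates \cite{bk}:
\begin{equation}\label{pc}
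\Psi_h(x)=\big(k_1^\top F_h^L(x),\dots,k_S^\top F_h^L(x)\big).
\end{equation}
The second forms a filtered scalar series by diagonal averaging
\cite{vyg} and then takes $m$ delays with an integer lag $\tau\ge1$:
\begin{equation}\label{rc}
\tilde h(x)=\frac1L\sum_{i,j=0}^{L-1}\Pi_{ij}\,h(T^{L-1+j-i}x),\qquad
\Gamma_h(x)=\big(\tilde h(T^{i\tau}x)\big)_{0\le i<m}.
\end{equation}
Both are \emph{adaptive delay maps}, by which we mean maps
\begin{equation}\label{ad}
\Phi_h(x)=B(\Theta(h))\,F_h^w(x)\in\R^m,
\end{equation}
where $B$ is a Borel function with values in the $m\times w$ matrices of
rank $m$. For \eqref{pc} we have $m=S$ and $w=L$. For \eqref{rc} we have
$w=2L-1+(m-1)\tau$. The rows of $B$ are then distinct shifts of one
filter with central coefficient $S/L\ne0$, so they are independent.

Let $P$ be the set of points of $A$ with period less than $2w$. For an
infinite record put $\cE=P$. For a finite record put
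\[
\cE=P\cup\{T^ix_0:\ -w<i\le N+L-2\},
\]
which adds the finitely many states whose window meets the record. Both
$P$ and $\cE$ are closed and have $\mu$-measure zero.

``Almost every observable'' is meant in the sense of prevalence
\cite{hsy}. A Borel subset of $\cH$ is \emph{shy} if some compactly
supported probability measure vanishes on all its translates. A property
is \emph{prevalent} if it holds outside a shy set. Countable unions of
shy sets are shy, and non-empty open sets are not. As $\cH$ is
separable, this gives the following criterion.
\begin{quote}
$(*)$ A Borel set $\mathcal N$ is shy if each point of some prevalent
open set has a neighbourhood $W$ and a finite-dimensional subspace
$E\subset\cH$ such that $\mathcal N\cap W$ is Lebesgue-null in every
translate of $E$.
\end{quote}
It also follows that our results hold simultaneously for all admissible
$N,L,S,m,\tau$. These integers may therefore be selected from the data,
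for example by a variance threshold, mutual information or false
nearest neighbours.

For a finite compactly supported measure $\nu$, the lower pointwise
dimension $d_\nu(x)$ and the lower correlation dimension $D_2(\nu)$ are
the suprema of the $s\ge0$ for which, respectively,
\[
\int\dist(x,y)^{-s}d\nu(y)<\infty,\qquad
I_s(\nu)=\iint\dist(x,y)^{-s}d\nu\,d\nu<\infty,
\]
see \cite{sy,hk}. Lipschitz maps increase neither. In $\R^m$ both are at
most $m$, the first at $\nu$-almost every point. We write $\Phi_h\mu$
for the image of $\mu$, and $\dim_H\mu$ for the infimum of the Hausdorff
dimensions of sets of full measure.

\section{SSA and PCA with a filter computed from the data}
\subsection{Influence of the data on the filter}
A perturbation of $h$ moves both the delay vectors and the filter. We
show that the two can be moved independently.

For a pair $z=(x,y)$ with $x\ne y$, and for a unit tangent vector
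$z=(x,v)$, define linear maps $\Delta_z:\cH\to\R^w$ by
\[
\Delta_{(x,y)}g=\frac{F_g^w(y)-F_g^w(x)}{\dist(x,y)},\qquad
\Delta_{(x,v)}g=DF_g^w(x)v .
\]
Pairs and unit vectors together form a compact space, in which
$(x',\exp_{x'}tv')$ tends to $(x,v)$ as $(x',v')\to(x,v)$ and
$t\downarrow0$. The maps $\Delta_z$ are uniformly bounded, and
$\Delta_zg$ is continuous in $z$ for each $g$. Call $z$ \emph{free at}
$h$ if
\[
(D\Theta(h),\Delta_z):\cH\to\R^r\times\R^w
\]
is onto. This is an open condition on $z$, since it can be tested on a
finite-dimensional subspace.

\begin{lemma}\label{l1}
The set $\cU$ of all $h$ for which $D\Theta(h)$ is onto is open and
prevalent. At every $h\in\cU$, the unit vectors based in $A\setminus P$
are free, and so are the pairs of distinct points of $A$ which are not
both in $\cE$.
\end{lemma}

\begin{proof}
For a finite record $\Theta$ is linear and onto, so $\cU=\cH$. For an
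infinite record,
\begin{equation}\label{dc}
Dc_j(h)g=\int g\,(h\circ T^j+h\circ T^{-j})\,d\mu .
\end{equation}
Thus $h\in\cU$ exactly when the Gram determinant $G(h)$ of the $L$
functions $h\circ T^j+h\circ T^{-j}$ in $L^2(\mu)$ is non-zero. A small
bump at a non-periodic point of the support of $\mu$ gives
$\varphi\in\cH$ with
\begin{equation}\label{bump}
\int\varphi^2d\mu=1,\qquad
\varphi\cdot(\varphi\circ T^i)=0\quad(0<|i|\le2L).
\end{equation}
Then $G(\varphi)>0$. For every $h$, the function $G(h+t\varphi)$ is a
polynomial in $t$ with leading coefficient $G(\varphi)$. Hence the open
set $\cU$ is prevalent.

Let $h\in\cU$ and suppose $\lambda^\top D\Theta(h)+\eta^\top\Delta_z=0$.
It suffices to show $\eta=0$. The functional
$\nu=\lambda^\top D\Theta(h)$ is a finite signed measure. For a finite
record it is carried by the recorded states. For an infinite record it
has no atoms, by \eqref{dc}.

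Let $z=(x,v)$ with $x\notin P$. The points $T^jx$, $0\le j<w$, are
distinct. If $\eta_j\ne0$, choose $g$ supported near $T^jx$, with
derivative $1$ along $DT^j(x)v$ and arbitrarily small supremum norm.
Then $\eta^\top\Delta_zg=\eta_j$ while $\nu(g)$ is arbitrarily small, a
contradiction.

Let $z=(x,y)$ with, say, $y\notin\cE$. Put
$\sigma_x=\sum_j\eta_j\delta_{T^jx}$ and define $\sigma_y$ likewise.
Then $\sigma_x-\sigma_y$ is a multiple of $\nu$. For an infinite record
this forces $\sigma_x=\sigma_y$. For a finite record, $\sigma_y$ has as
many atoms as $\eta$ has non-zero entries, and none is a recorded state.
Each must be an atom of $\sigma_x$ of the same weight. As $\sigma_x$ can
have no further atoms, again $\sigma_x=\sigma_y$.

If $\eta\ne0$, then $\sigma_y\ne0$, so $x=T^sy$ for some $s\ne0$. Put
$\eta(\zeta)=\sum_j\eta_j\zeta^j$. If $y$ is not periodic, we obtain
$(\zeta^s-1)\eta(\zeta)\equiv0$, which is impossible. If $y$ has period
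$p\ge2w$, this product vanishes at all $p$-th roots of unity. At most
$p/2$ of them satisfy $\zeta^s=1$, because $p$ does not divide $s$. Thus
$\eta(\zeta)$ has at least $w$ roots and degree less than $w$, a
contradiction.
\end{proof}

\begin{lemma}\label{l2}
Let $Z$ be a compact set whose elements are free at $h_1$. There are an
open ball $W$ around $h_1$, a finite-dimensional subspace $E\subset\cH$
and a constant $C$ such that
\begin{equation}\label{dens}
\Leb\{h\in W\cap E':(\Theta(h),\Delta_zh)\in O\}\le C\Leb(O)
\end{equation}
for all $z\in Z$, all translates $E'$ of $E$, and all Borel sets
$O\subset\R^{r+w}$. If $B$ has orthonormal rows, then also
\begin{equation}\label{small}
\Leb\{h\in W\cap E':|B(\Theta(h))\Delta_zh|\le\varepsilon\}
\le C'\varepsilon^m\qquad(\varepsilon>0).
\end{equation}
\end{lemma}

\begin{proof}
For $z_0\in Z$ choose a subspace $E_0$ of dimension $r+w$ on which
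$\Lambda=(D\Theta(h_1),\Delta_{z_0})$ is invertible. For $h$ in a ball
$W_0$ around $h_1$ and $z$ near $z_0$,
\[
\big\|\Lambda^{-1}(D\Theta(h),\Delta_z)|_{E_0}-I\big\|\le\tfrac12 .
\]
On the convex intersection of $W_0$ with any translate of $E_0$, the map
$(\Theta,\Delta_z)$ is therefore injective, with Jacobian at least
$2^{-r-w}|\det\Lambda|$ in absolute value. Change of variables gives
\eqref{dens} on these translates. Cover $Z$ by finitely many such
neighbourhoods. Let $W$ be the smallest of the balls and $E$ the sum of
the subspaces. The sets $W\cap E'$ have uniformly bounded diameter, so
Fubini's theorem gives \eqref{dens}.

For $h\in W$, the values $(\theta,b)=(\Theta(h),\Delta_zh)$ lie in a
fixed bounded set. For each $\theta$, its section defined by
$|B(\theta)b|\le\varepsilon$ has volume $O(\varepsilon^m)$, uniformly in
$\theta$. Integration over $\theta$ and \eqref{dens} give \eqref{small}.
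\end{proof}

No continuity of $B$ was used. In particular, no gap in the singular
spectrum is needed.

\subsection{Embedding, dimensions and Lyapunov exponents}
\begin{theorem}\label{t1}
Let $\Phi_h$ be an adaptive delay map, for a finite or an infinite
record. Each of the following holds for prevalent $h$.
\begin{itemize}
\item[(a)] If $m>2d$, then $\Phi_h(x)\ne\Phi_h(y)$ for all distinct
$x,y\in A$ which are not both in $\cE$. If $m>\dim_H\mu$, then $\Phi_h$
is one-to-one on a set of full $\mu$-measure.
\item[(b)] If $m\ge2n$, then $D\Phi_h(x)$ is injective for all
$x\in A\setminus P$.
\item[(c)] $d_{\Phi_h\mu}(\Phi_h(x))=\min\{m,d_\mu(x)\}$ for
$\mu$-almost every $x$.
\item[(d)] If $P=\emptyset$, then
\begin{equation}\label{d2}
D_2(\Phi_h\mu)=\min\{m,D_2(\mu)\}.
\end{equation}
For general $P$, this holds for the restriction of $\mu$ to any given
compact set $Q\subset A\setminus P$ of positive measure.
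\item[(e)] Let $V(x)$ be the sum of the Oseledets spaces of a given set
of Lyapunov exponents, with $\dim V(x)\le m$. For $\mu$-almost every $x$
and all $0\ne v\in V(x)$,
\[
\limsup_{k\to\infty}\frac1k\log|D\Phi_h(T^kx)DT^k(x)v|
=\lim_{k\to\infty}\frac1k\log|DT^k(x)v| .
\]
\end{itemize}
\end{theorem}

Once \eqref{small} is available, we can use the covering arguments of
\cite{syc,bgs} and the potential method of \cite{sy,hk}. A result
related to (e), for unfiltered delays and $m>n$, is in \cite{spiewak}.

\begin{proof}
Replacing $B$ by $(BB^\top)^{-1/2}B$ affects none of the statements, so
assume that $B$ has orthonormal rows. Fix $h_1\in\cU$. In each step we
choose a compact set $Z$ of free elements, take $W$ and $E$ from
Lemma~\ref{l2}, and prove the claim for almost every $h\in W\cap E'$.
Criterion $(*)$ then gives prevalence. The events involved are Borel,
being built countably from zeros of continuous functions on compact sets,
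integrals of non-negative functions, and the Borel maps $B$ and $V$.

We use the following covering principle. Let $Y$ have zero
$m$-dimensional Hausdorff measure. Let $f_h:Y\to\R^m$ be Lipschitz
uniformly in $h\in W$, and suppose that
$\Leb\{h:|f_h(y)|\le\varepsilon\}=O(\varepsilon^m)$ uniformly in $y$.
Cover $Y$ by balls of radii $\varepsilon_i$ with
$\sum\varepsilon_i^m$ arbitrarily small. A zero of $f_h$ forces
$|f_h|=O(\varepsilon_i)$ at the centre of some ball, and this happens on
a set of $h$ of measure $O(\sum\varepsilon_i^m)$. So almost every $f_h$
has no zero.

(a) Exhaust $A\setminus\cE$ by countably many compact sets $Q$. Let
$Z_Q$ be the closure of $\{(x,y):x\in Q,\ y\in A,\ y\ne x\}$. Its
elements are free by Lemma~\ref{l1}. The pairs at distance at least
$1/j$ form a set of box dimension at most $2d<m$. Apply the covering
principle there to $\Phi_h(y)-\Phi_h(x)$, for $j=1,2,\dots$. For the
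second claim choose increasing compact sets $Q\subset A\setminus\cE$ of
zero $m$-dimensional Hausdorff measure whose union has full measure. Fix
$x\in Q$, apply the principle to $y\in Q$ with $\dist(x,y)\ge1/j$, and
use Fubini's theorem in $(h,x)$.

(b) Let $Z$ be the set of unit vectors over a compact set
$Q\subset A\setminus P$. It has dimension at most $2n-1<m$. The maps
$(x,v)\mapsto D\Phi_h(x)v$ are uniformly Lipschitz because $h$ and $T$
are $C^2$. The covering principle applies.

(c) For $0<s<m$, integration of \eqref{small} gives
\begin{equation}\label{pot}
\int_{W\cap E'}|\Phi_h(x)-\Phi_h(y)|^{-s}\,dh\le C_s\dist(x,y)^{-s}
\end{equation}
for all pairs in $Z_Q$. Integrate over $y$ with respect to $\mu$ and use
Fubini's theorem. For almost every $h$ and almost every $x\in Q$ with
$d_\mu(x)>s$, we obtain $d_{\Phi_h\mu}(\Phi_h(x))\ge s$. Taking all
rational $s$ proves the lower bound. The upper bound holds for every
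Lipschitz map into $\R^m$.

(d) The unit vectors over $Q$ are free at $h_1$. By openness and
compactness, so are all pairs in $Q$ at distance at most some $\rho>0$.
Hence \eqref{pot} holds for these pairs. Write $\mu|_Q$ as a finite sum
of its restrictions $\mu_i$ to sets of diameter at most $\rho$. If
$0<s<\min\{m,D_2(\mu|_Q)\}$, then \eqref{pot} shows that every
$I_s(\Phi_h\mu_i)$ is finite for almost every $h$. The kernel
$|\cdot|^{-s}$ is positive definite on $\R^m$, so
\[
I_s\big(\Phi_h(\mu|_Q)\big)^{1/2}\le\sum_iI_s(\Phi_h\mu_i)^{1/2}<\infty .
\]
This proves the lower bound, and the upper bound is again automatic. If
$P=\emptyset$, take $Q=A$.

(e) Take $Z$ as in (b). For fixed $x$, the unit sphere of $V(x)$ has
dimension less than $m$. By the covering principle and Fubini's theorem,
for prevalent $h$ the smallest singular value $\kappa(x)$ of
$D\Phi_h(x)|_{V(x)}$ is positive almost everywhere. By Poincar\'e
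recurrence, $\kappa(T^kx)$ is bounded away from zero along a
subsequence. Since $V$ is invariant and $D\Phi_h$ is bounded, the claim
follows from Oseledets' theorem.
\end{proof}

\subsection{The brake time series}
Table~\ref{tab} lists the values published in \cite{vhw}, obtained with
lag $\tau=4$. Theorem~\ref{t1} covers \eqref{rc}, and equally any other
non-zero finite time-invariant filter built from the retained
eigenvectors.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Time series & Components $S$ & Delays $m$ & Reported $D_2$\\
\hline
S1 & 12 & 10 & 3.54\\
S2 & 12 & 12 & 5.43\\
S3 & 6 & 6 & 3.08\\
\hline
\end{tabular}
\caption{Values reported in \cite{vhw} for the filtered series.}
\label{tab}
\end{table}

The right-hand side of \eqref{d2} does not contain $S$. Even a single
retained component preserves the dimension of the complete system, up to
the bound $m$. In all three rows the reported value is below $m$.
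Suppose that the model of Section~2 applies, that $P=\emptyset$, and
that the observable is typical. Then one of two things is true.
\begin{itemize}
\item The reported values approximate the small-scale limit. Then they
approximate $D_2$ of the \emph{complete} brake, interface variables
included. This is a stronger conclusion than the one drawn in
\cite{vhw}.
\item They describe only a finite range of scales. If the interface
dynamics makes $D_2(\mu)\ge m$, then the true correlation dimensions of
the three reconstructions are $10$, $12$ and $6$.
\end{itemize}
Thus the projection can reduce the amplitude of fast variables, but it
does not produce the attractor of a subsystem of lower dimension.

\section{Periodic orbits and the parity of the eigenvectors}
Theorem~\ref{t1}(a) leaves out the pairs in $\cE$. To decide these for
SSA we need to know the position of its eigenvectors.

\subsection{The algebraic methodology}
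Let $J$ reverse the coordinates of $\R^L$. A vector is \emph{even}, or of
parity $+1$, if $Jk=k$. It is \emph{odd}, or of parity $-1$, if $Jk=-k$.
The matrix $K_\infty$ commutes with $J$, so it splits into an even block
$K^+$ of size $\lceil L/2\rceil$ and an odd block $K^-$ of size
$\lfloor L/2\rfloor$ \cite{cb}. Its eigenvalues are simple for
$c=(0,1,0,\dots,0)$, hence for almost every $c$. Each eigenvector then
has a definite parity.

\begin{lemma}\label{l3}
Regard the entries of $\Theta$ as indeterminates. The characteristic
polynomial of each of $K^+$, $K^-$ and $K_N$ has the full symmetric group
as its Galois group over $\C(\Theta)$.
\end{lemma}

\begin{proof}
We use $X^\top X$ in place of $K_N$. Let $\chi(t)$ be the characteristic
polynomial and $a$ its degree. The case $a=1$ is trivial, so let
$a\ge2$.

\emph{Irreducibility.} Write $K^\pm$ in the orthonormal basis obtained by
pairing the coordinates $i$ and $L-1-i$. The variable $s=c_{L-1}$ occurs
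only in the first diagonal entry, as $\pm s$. Deleting the first row and
column gives the corresponding block for window $L-2$. If $\chi_1$ is the
characteristic polynomial of that block, then
\begin{equation}\label{lin}
\chi=\chi_0\mp s\chi_1,
\end{equation}
where $\chi_0,\chi_1$ are monic in $t$ and independent of $s$. At
$c=(0,1,0,\dots,0)$ the block is tridiagonal with non-zero off-diagonal
entries. The three-term recurrence shows that $\chi_0$ and $\chi_1$ have
no common root there. They are therefore coprime, and \eqref{lin} is
irreducible.

For $X^\top X$ put $u_{L-2}=b$, $u_{L-1}=1$, and all other $u_i=0$. Since
$N\ge L$,
\[
X^\top X=(1+b^2)I+b\,(H-b\,ee^\top),
\]
where $H$ has ones next to the diagonal and zeros elsewhere, and $e$ is
the last basis vector. The characteristic polynomial of $H-b\,ee^\top$ is
irreducible over $\C(b)$ by the preceding argument. By Gauss's lemma a
factorisation of the monic polynomial $\chi$ would survive this
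specialisation. So $\chi$ is irreducible.

\emph{Induction on $a$.} The Galois group equals the monodromy group of
the roots \cite{harris}, and it is transitive by irreducibility. For
$K^\pm$, \eqref{lin} gives $\chi/s\to\mp\chi_1$ as $s\to\infty$. For
$X^\top X$ take $s=u_{N+L-2}$, which occurs only in the last entry of
$X$. Then $\chi/s^2\to-\chi_1$, where $\chi_1$ now belongs to the
trajectory matrix with its last row and column deleted. This follows from
\[
\det(t-G-yy^\top)=\det(t-G)-y^\top\adj(t-G)\,y,
\]
where $y^\top$ is the last row of $X$ and $G=X^\top X-yy^\top$. Both
limits are locally uniform in $t$ and in the other complex parameters.

By induction, any permutation of the roots of $\chi_1$ is produced by a
loop in those parameters along which the roots stay distinct. Follow this
loop with $s$ fixed and large. By Rouch\'e's theorem, $a-1$ roots of
$\chi$ follow the roots of $\chi_1$. The remaining root stays far away,
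because the trace is large. The group thus contains all permutations
fixing one root. Being transitive, it is the symmetric group.
\end{proof}

\begin{lemma}\label{l4}
Let $K$ be one of these three matrices, of size $a$. Let $Y$ be an
$a\times q$ matrix whose entries are complex polynomials in $\Theta$ and
further variables $\xi$, and which has rank $q$ at some complex point.
For almost every real $(\Theta,\xi)$ the eigenvalues of $K$ are simple,
and the rows $k^\top Y$ formed with eigenvectors $k$ of any $q$ different
eigenvalues are independent.
\end{lemma}

\begin{proof}
The roots $t_1,\dots,t_a$ of $\chi$ are distinct. Choose a column $k(t)$
of $\adj(t-K)$ with $k(t_1)\ne0$. The vectors $k(t_l)$ are permuted by
the Galois group, which we let act trivially on $\xi$, and they form an
eigenbasis over the splitting field. Hence the matrix with rows
$k(t_l)^\top Y$ has a non-zero $q\times q$ minor. By Lemma~\ref{l3} all
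these minors are non-zero. The product of their squares is symmetric in
the $t_l$, so it is a non-zero polynomial in $(\Theta,\xi)$. The claim
holds wherever neither this polynomial nor the discriminant of $\chi$
vanishes.
\end{proof}

\subsection{Results}
\begin{theorem}\label{t2}
Let $\Phi_h$ be either $\Psi_h$, with $S>2d$, or $\Gamma_h$, with $m>2d$
and any $S\ge1$. Suppose that $P$ is finite. The following hold for
prevalent $h$.
\begin{itemize}
\item[(a)] For a finite record, $\Phi_h$ is one-to-one on $A$.
\item[(b)] For an infinite record, $\Phi_h$ is one-to-one on $A$ if and
only if both of these conditions hold:
\begin{itemize}
\item[(i)] if $A$ contains two fixed points, some retained eigenvector is
even;
\item[(ii)] if $A$ contains an orbit of period two, some retained
eigenvector has parity $(-1)^{L-1}$.
\end{itemize}
\item[(c)] Suppose also that $S\ge2n$, and that for each $x\in P$, of
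period $p$, the eigenvalues $\lambda_1,\dots,\lambda_n$ of $DT^p(x)$ are
distinct and satisfy $\lambda_i\lambda_j\ne1$ for all $i,j$. Then, for
both kinds of record, $D\Psi_h(x)$ is injective at every $x\in A$.
\end{itemize}
\end{theorem}

For $A=M$ and $S\ge2n+1$, part (c) turns the injectivity of $\Psi_h$ into
a smooth embedding. This is Takens' theorem for principal components.

\begin{proof}
By Theorem~\ref{t1}, only the pairs in the finite set $\cE$ and the
derivatives at $P$ remain. Let $\xi(h)$ list the differentials of $h$ on
$P$ and the values of $h$ at the distinct points $T^jx$, $x\in\cE$,
$0\le j<w$, other than recorded states. The remaining conditions depend
only on $(\Theta,\xi)$.

For $h\in\cU$ the map $(D\Theta(h),\xi)$ is onto. Indeed, in a linear
relation the coefficients of the differentials vanish by the test
functions of Lemma~\ref{l1}. Those of the values vanish because
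$\lambda^\top D\Theta(h)$ has no atom at the listed points. The proof of
\eqref{dens}, with $\xi$ in place of $\Delta_z$, and criterion $(*)$ show
that the preimage of a Lebesgue-null set under $(\Theta,\xi)$ is shy. It
is therefore enough to treat almost every $(\Theta,\xi)$.

(a) Take distinct $x,y\in\cE$ and put $Y=F_h^w(y)-F_h^w(x)$. Each entry
of $Y$ is a non-zero linear form in $(\Theta,\xi)$. For $\Psi_h$,
Lemma~\ref{l4} gives $k_1^\top Y\ne0$ almost everywhere. For $\Gamma_h$,
let $\Pi_l=\adj(t_l-K_N)/\chi'(t_l)$ be the spectral projections of
$K_N$, and put
\[
f_l=\frac1L\sum_{i,j}(\Pi_l)_{ij}Y_{L-1+j-i}.
\]
Then $\tilde h(y)-\tilde h(x)$ is a sum of $S$ of the $f_l$. As
$\sum_{l=1}^Lf_l=Y_{L-1}\ne0$, some sum of $S$ of them is non-zero in the
splitting field. By Lemma~\ref{l3} all such sums are non-zero. Their
product is a non-zero rational function of $(\Theta,\xi)$, so
$\tilde h(y)\ne\tilde h(x)$ almost everywhere.

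(b) Now $x,y\in P$, and $Y$ is a linear function of $\xi$ alone. Write
$e_\omega=(1,\omega,\omega^2,\dots)^\top$, of length $w$ or $L$ as
required. By the discrete Fourier transform, the complex span of the
values of $Y$ is spanned by the $e_\omega$ with $\omega\in\Omega$, where
\begin{itemize}
\item $\Omega=\{\omega:\omega^p=1\text{ or }\omega^{p'}=1\}$ if $x,y$ lie
on different orbits, of periods $p,p'$;
\item $\Omega=\{\omega:\omega^p=1,\ \omega^s\ne1\}$ if $y=T^sx$ has
period $p$.
\end{itemize}
Fix $c$. If $B(c)e_\omega\ne0$ for some $\omega\in\Omega$, the pair is
separated for almost every $\xi$. Otherwise it is never separated. For
$\Psi_h$ the entries of $Be_\omega$ are $k_l^\top e_\omega$. For
$\Gamma_h$ they have modulus $L^{-1}\sum_{l\le S}|k_l^\top e_\omega|^2$.
In both cases the condition is
\begin{equation}\label{sep}
k_l^\top e_\omega\ne0\quad\text{for some }l\le S
\text{ and some }\omega\in\Omega .
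\end{equation}

We have $Je_\omega=\omega^{L-1}e_{1/\omega}$. If $\omega\ne\pm1$, the
even and odd parts of $e_\omega$ are therefore both non-zero, and
Lemma~\ref{l4} gives $k_1^\top e_\omega\ne0$ for almost every $c$. The
vector $e_1$ is even, and $e_{-1}$ has parity $(-1)^{L-1}$. By
Lemma~\ref{l4}, for almost every $c$ we have $k_l^\top e_{\pm1}\ne0$
exactly when the two parities agree.

Only three cases have $\Omega\subset\{1,-1\}$. Two fixed points give
$\Omega=\{1\}$, and \eqref{sep} is (i). The two points of an orbit of
period two give $\Omega=\{-1\}$, and \eqref{sep} is (ii). The case
$\Omega=\{1,-1\}$ involves an orbit of period two, and then (ii) implies
\eqref{sep}.

(c) Let $x\in P$ have period $p$, and put $Y=DF_h^L(x)$, an $L\times n$
matrix linear in $\xi$. We use a Vandermonde argument, as in
\cite{takens}. Let $v_i$ be eigenvectors of $DT^p(x)$ and choose
$\zeta_i$ with $\zeta_i^p=\lambda_i$. Give the differentials the complex
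values determined by
\[
dh(T^jx)\,DT^j(x)v_i=\zeta_i^j\qquad(0\le j<p).
\]
This relation then holds for all $j$, so $Yv_i=e_{\zeta_i}$. The $2n$
numbers $\zeta_i^{\pm1}$ are distinct and $L\ge2n$. Hence the vectors
$e_{\zeta_i}$ and $Je_{\zeta_i}$ are independent, and $Y$, $(I+J)Y$ and
$(I-J)Y$ all have rank $n$ at this point. For a finite record apply
Lemma~\ref{l4} to $Y$. For an infinite record at least $n$ of the
retained eigenvectors have the same parity, and we apply it to the part
of $Y$ with that parity.
\end{proof}

The even and odd eigenvalues of a Toeplitz matrix need not alternate
\cite{dg}. We now show that conditions (i) and (ii) can fail in a way
that no small change of the sensor repairs.

\begin{theorem}\label{t3}
Let $x\ne y$ in $A$ be two fixed points, or the two points of an orbit of
period two. Let $S\le L/2$. There is a non-empty open set of observables
for which, with an infinite record,
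\[
\Psi_h(x)=\Psi_h(y),\qquad
\Gamma_h(x)=\Gamma_h(y)\quad\text{for all }m,\tau .
\]
For these observables and finite records along an equidistributed orbit,
the distance between the two images is $O(1/N)$.
\end{theorem}

\begin{proof}
For every $L$ there is a symmetric Toeplitz matrix $C_L$ which is
positive definite on even vectors and negative definite on odd vectors.
For $L=1,2$ take the first rows $(1)$ and $(0,1)$. To pass from $L-2$ to
$L$, append $c_{L-2}=0$ and $c_{L-1}=s$. Each block gains one row and
column, with diagonal entry $c_0\pm s$ and other entries independent of
$s$. For large $s$ the Schur complements have the required signs.

The vector $F_h^w(y)-F_h^w(x)$ is a multiple of $e_\omega$, with
$\omega=1$ for two fixed points and $\omega=-1$ for an orbit of period
two. Let $\beta$ be the parity opposite to that of $e_\omega\in\R^L$. In
both cases the vectors of parity $\beta$ form a space $V_\beta$ of
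dimension $\lfloor L/2\rfloor$. Consider $\beta C_L+\gamma I$, with first
row $(c_j)$. Its eigenvalues on $V_\beta$ strictly exceed all its other
eigenvalues.

For large $\gamma$ we have $c_0+2\sum_{j\ge1}c_j\cos j\theta>0$ for all
$\theta$. The Fej\'er--Riesz theorem gives real $a_0,\dots,a_{L-1}$ with
$c_j=\sum_ia_ia_{i+j}$. By \eqref{bump}, the observable
\[
h=\sum_{i=0}^{L-1}a_i\,\varphi\circ T^i
\]
has exactly $K_\infty=\beta C_L+\gamma I$. The strict ordering of the two
spectra persists in a neighbourhood of $h$. There all retained
eigenvectors lie in $V_\beta$ and are orthogonal to $e_\omega$. Thus
$Be_\omega=0$ for both maps.

For a finite record, $K_N$ differs by $O(1/N)$ from the symmetric
Toeplitz matrix with the same first row. The latter tends to $K_\infty$.
For large $N$ its leading $\lfloor L/2\rfloor$ eigenvectors therefore
span exactly $V_\beta$, with a spectral gap bounded below. The
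corresponding spectral projection of $K_N$ is then within $O(1/N)$ of the
projection on $V_\beta$. Hence $|\Pi e_\omega|=O(1/N)$.
\end{proof}

\begin{corollary}
Let $P$ be finite and $2d<S\le L$. For an infinite record, the leading
$S$ principal components are one-to-one on $A$ for prevalent $h$ if and
only if $S>L/2$ or $T^2$ has at most one fixed point in $A$. The same
criterion holds for $\Gamma_h$ with $m>2d$ and any $S\ge1$.
\end{corollary}

\begin{proof}
If $T^2$ has at most one fixed point in $A$, conditions (i) and (ii) are
vacuous. If $S>L/2$, they hold because $\dim V_\beta=\lfloor L/2\rfloor$.
In all other cases Theorem~\ref{t3} gives failure on a non-empty open
set, which is not shy.
\end{proof}

For example, the Smale--Williams solenoid over angle doubling has an
orbit of period two. Although this attractor lies in three dimensions,
the leading 50 components of a window of length 100 fail to embed it for
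an open set of observables.

\section{Concluding remarks}
We have extended the embedding theory for filtered time series to filters
computed from the series itself. For a typical observable, SSA and PCA
preserve dimensions and Lyapunov exponents of the complete system in the
sense of Theorem~\ref{t1}. With more than $2d$ coordinates and finitely
many short periodic orbits, the only remaining obstruction to injectivity
is parity. It can be checked on the computed eigenvectors, and it is
removed by increasing $S$ until both parities are present.

The results have three limitations. They assume a stationary, smooth and
noise-free system, which is an idealisation of a braking event. Like
other prevalence theorems, they do not certify one particular sensor.
They also concern small-scale limits, so they do not decide which of the
two alternatives in Section~4.3 holds for the records of \cite{vhw}. The
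multifractal analysis in that work uses unfiltered data and is not
affected.

Equation \eqref{d2} suggests a check for future measurements: one can
repeat the dimension estimate for several values of $S$ at fixed $m$.
Under the assumptions above the limiting value does not depend on $S$, so
an estimate which changes systematically with $S$ has not reached it.

\end{document}
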